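\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ez}{\hat{\bm z}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\title{Subcritical Whirling and Reentrance of Hexagons in Rotating
non-Boussinesq Convection: Exact Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Computations of rotating non-Boussinesq convection have shown that the
Hopf bifurcation to whirling hexagons turns subcritical as the
non-Boussinesq effects grow. We prove that this transition occurs in the
Navier-Stokes equations for a layer between poorly conducting plates, and
we locate it. The oscillations obey a hypergeometric Landau equation that
holds at finite oscillation amplitude. At most two whirling states coexist
with the steady hexagons. For slow rotation the transition occurs at
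Prandtl numbers $1/2<P<4/5$, and it is accompanied by reentrant hexagons
if $P>2/3$. For large $P$ it is produced by moderate rotation.
\end{abstract}
\maketitle

Weakly nonlinear oscillations in extended systems are governed by the
complex Ginzburg-Landau equation (CGL),
\be
\partial_T{\cal H}=\mu_2{\cal H}+d\nabla^2{\cal H}
-c|{\cal H}|^2{\cal H}-g|{\cal H}|^4{\cal H}.\label{cgl}
\ee
Which of its many states can appear depends strongly on $c=c_r+ic_i$,
above all on the sign of $c_r$ \cite{ArKr}. Madruga, Riecke, and Pesch
\cite{MRP} obtained both signs in simulations of hexagonal convection in a
rotating layer of water. With weak non-Boussinesq (NB) effects the
hexagons start to oscillate, or whirl, supercritically and show defect
chaos. With stronger NB effects the onset is subcritical, bursts appear,
and the steady hexagons regain stability at larger Rayleigh number. For
yet stronger NB effects the steady hexagons never become unstable,
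although whirling solutions survive \cite{MaRi}.

To our knowledge this sequence has only been obtained numerically. The
analytical theory of Swift \cite{Sw}, Soward \cite{So}, and Echebarria and
Riecke \cite{EcRi} rests on cubic equations for the three hexagon modes.
They always give $c_r>0$, so the subcritical case lies outside their range
of validity \cite{MaRi}. Reentrance has been modeled by letting the
quadratic coefficient vary with the Rayleigh number \cite{MRPjfm}. In this
paper we derive the entire sequence of bifurcations from the fluid
equations. We also obtain what computations at selected parameters cannot
give: a criterion for the sequence to occur, its thresholds, and the number
of whirling states of any amplitude.

We combine two known facts. If self-coupling and mean cross-coupling are
equal, the cubic three-mode equations for rotating Boussinesq convection
are integrable \cite{ML}. For poorly conducting plates, where convection
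has a long wavelength \cite{CP,Pi,Cox}, precisely this degeneracy occurs on
the hexagonal lattice, so that fifth-order terms matter \cite{Kn}. The
transition can therefore be moved to small convection amplitude, where all
approximations can be controlled.

We consider the layer $|z|<1/2$ with velocity ${\bm v}=({\bm u},w)$ and
temperature deviation $\theta$,
\begin{eqnarray}
P^{-1}(\partial_t+{\bm v}\cdot\nabla_3){\bm v}+\tau\,\ez\times{\bm v}
&=&-\nabla_3p+\nabla_3^2{\bm v}+R[\theta+\beta(\theta^2-2z\theta)]\ez,
\nonumber\\
(\partial_t+{\bm v}\cdot\nabla_3)\theta&=&w+\nabla_3^2\theta,\qquad
\nabla_3\cdot{\bm v}=0,\label{ns}
\end{eqnarray}
with ${\bm v}=0$ and $\partial_z\theta=\mp B\theta/2$ at $z=\pm1/2$. Here
$P$, $R$, and $\tau^2$ are the Prandtl, Rayleigh, and Taylor numbers. The
coefficient $\beta$ of the quadratic density law is the largest NB
coefficient ($\gamma_1$) of \cite{MRP}. Vertical averages are written
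$\av{\cdot}$, and $\|\cdot\|$ is the corresponding $L^2$-norm. We treat two
situations. In \underline{case I} $P$ is arbitrary and $\tau>0$ is
sufficiently small. In \underline{case II} $0<\tau\le40$ and $P$ is
sufficiently large. In both, $P$ and $\tau$ are fixed before $B$ is taken
small.

For $\beta=0$ a mode with small wavenumber $\xi$ has the growth rate
\be
\sigma(\xi)=-B+\xi^2(R/R_0-1)-\kappa\xi^4+\dots,\label{sig}
\ee
with $\kappa>0$ (see below). For $\tau=0$ one has $R_0=720$ and
$\kappa=17/462$ \cite{CP}. We put $B=\kappa k^4$, so that $k$ is
asymptotically the critical wavenumber. We impose the periodicity of the
hexagonal lattice with wavevectors $k{\bm n}_j$, where $|{\bm n}_j|=1$ and
$\sum_j{\bm n}_j=0$, and scale
\be
\theta\simeq k\sqrt{\frac{\kappa}{\av{W^2}}}\sum_{j=1}^3
A_je^{ik{\bm n}_j\cdot{\bm r}}+c.c.,\qquad
\sigma(k)=\kappa k^6\mu,\qquad
\beta=\tfrac12k^5\sqrt{\kappa\av{W^2}}\,\alpha .\label{scal}
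\ee
The velocity profile $W(z)$ is given in (\ref{Phi}). Thus $\mu$ measures
the distance from onset and $\alpha$ the NB effects. The steady hexagons
have $A_j\simeq a\equiv\sqrt\mu/3$.

Let $\mu$ and $\alpha$ range over any compact subsets of $(0,\infty)$, and
let $k$ be small enough. Thresholds are quoted in the limit $k\to0$.
Stability refers to all lattice-periodic perturbations in (\ref{ns}),
modulo translations. Our results are the following.

(i) Equations (\ref{ns}) have a locally attracting invariant manifold on
which, in the time $\kappa k^6t$ and with $x_j=|A_j|^2$, $S=\sum x_j$,
\begin{eqnarray}
\dot A_1&=&A_1[\mu-g_0S-\gamma(x_2-x_3)]
+k^2\big\{\alpha\bar A_2\bar A_3-\delta A_1(x_2+x_3)+A_1Q
+l_5\bar A_1\bar A_2^2\bar A_3^2\big\}+o(k^2),\label{amp}\\
Q&=&l_1x_1^2+l_2x_1(x_2+x_3)+l_3(x_2^2+x_3^2)+l_4x_2x_3
+(x_2-x_3)[l_6x_1+l_7(x_2+x_3)],\nonumber
\end{eqnarray}
and cyclically. The remainder is $o(k^2)$ on bounded sets, together with
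any fixed number of derivatives. Here $g_0\to3$, $\gamma$ has a nonzero
limit, $\delta>0$, and $l_5>0$. The relevant quintic combinations are
\be
\nu_2\equiv l_3-l_1=\frac{45}{64}-\frac{9}{16P}-\frac{71}{72}\gamma^2,\qquad
\nu_3\equiv l_1-l_2-l_3+l_4+l_5=\frac{27}{64}+\frac{61}{36}\gamma^2,
\label{nu}
\ee
up to corrections that vanish with $\tau$ in case I and with $1/P$ in case
II.

(ii) Consider positive $A_j$, i.e. the hexagons favored by the NB effects.
We measure the oscillation by $m=1-27x_1x_2x_3/S^3$, which runs from $0$
for hexagons to $1$ for alternating rolls. To leading order its average
drift and the oscillation frequency are
\be
\dot m=-\frac{12k^2a^2\,m(1-m)}{G(m)+2}\,M(m),\qquad
\omega=\frac{2\sqrt3\,|\gamma|a^2}{F_1(m)},\label{landau}
\ee
\be
M(m)=\frac{\alpha}{a\sqrt{1-m}}+\nu_3a^2-(\delta-3\nu_2a^2)\,G(m),\qquad
G=\frac{3F_1}{F_2}-2,\qquad
F_n={}_2F_1(\tfrac13,\tfrac23;n;m).\label{M}
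\ee
There are at most two periodic orbits, and every positive solution of
(\ref{amp}) tends to one of them or to the steady hexagons. Simple zeros of
$M$ in $(0,1)$ yield periodic orbits, which are stable if $M'>0$. For
$M(0)<0$ the hexagons are unstable and there is exactly one orbit. For
$M(0)>0$ they are stable. Then there is either no orbit, or an unstable one
inside a stable one, and a saddle-node bifurcation separates these two
possibilities.

(iii) The Hopf bifurcations lie on the curve
\be
\alpha=\delta a-(\nu_3+3\nu_2)a^3 .\label{hopf}
\ee
They are supercritical for $3(\nu_2+\nu_3)a^2<\delta$ and subcritical for
$3(\nu_2+\nu_3)a^2>\delta$. If $-\nu_3<\nu_2<0$, the onset of whirling
changes from supercritical to subcritical as $\alpha$ increases through
\be
\alpha_*=2\nu_3\left[\frac{\delta}{3(\nu_2+\nu_3)}\right]^{3/2}.\label{as}
\ee
If moreover $\nu_2>-\nu_3/3$, the hexagons restabilize in a second,
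subcritical Hopf bifurcation. The two Hopf points merge at
$\alpha_n=2(\delta/3)^{3/2}(\nu_3+3\nu_2)^{-1/2}>\alpha_*$. For
$\alpha>\alpha_n$ the steady hexagons are always stable, but for large
enough $\mu$ two whirling states coexist with them. If $\nu_2>0$ or
$\nu_2<-\nu_3$, the onset of whirling is always supercritical.

In \underline{case I} the transition therefore occurs for $1/2<P<4/5$. The
full sequence of \cite{MRP,MaRi} occurs for $2/3<P<4/5$, a range that
contains air. In \underline{case II} the transition occurs for
$\gamma^2>405/568$, and the full sequence if also $\gamma^2<729/364$. We
show that $\gamma^2>3/4$ for $22\le\tau\le40$, so the transition is present
throughout that range. Since $\gamma$ is continuous and vanishes at
$\tau=0$, the full sequence occurs in an interval of rotation rates.

We first derive (ii) and (iii) from (\ref{amp}). Let $y_j=x_j/S$,
$e=y_1y_2+y_2y_3+y_3y_1$, and $h=y_1y_2y_3=(1-m)/27$. Without the
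$O(k^2)$-terms, $\dot S=2S(\mu-g_0S)$ and
$\dot y_1=-2\gamma Sy_1(y_2-y_3)$, which conserves $h$. In general
$d\ln h/dt=2\sum_j(1-3y_j)\dot A_j/A_j$. With $\sum y_j^2=1-2e$ and
$\sum y_j^3=1-3e+3h$ this becomes
\be
\frac{d\ln h}{dt}=2k^2S\Big[\Big(\frac{\alpha}{\sqrt{Sh}}+\nu_3S\Big)(e-9h)
-2(\delta-\nu_2S)(1-3e)+{\cal O}\Big]+o(k^2)\Big(1+\frac e{\sqrt h}\Big).
\label{lnh}
\ee
The polynomial ${\cal O}$ comes from $l_6$ and $l_7$ and is odd under
$y_2\leftrightarrow y_3$. The form of the error follows from symmetry.
Translations change the signs of any two $A_j$, so the remainder in
(\ref{amp}) is $o(k^2)(|A_1|+|A_2A_3|)$.

Averaging is not uniform near $h=0$, where the period diverges, so we treat
that region separately. Put $\eta_1=\ln(A_2/A_3)$ and cyclically, and let
$L=\ln h+k^2b\,\gamma\sum_j\tanh\eta_j$. Then
\[
k^{-2}\dot L\ge\Big(\frac{2\alpha}{\sqrt S}-o(1)\Big)\frac e{\sqrt h}-C_0
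+b\gamma^2S\sum_j(3y_j-1)\,{\rm sech}^2\eta_j ,
\]
where $C_0$ does not depend on $b$ once $k$ is small. Let $h\to0$. If
$e/\sqrt h\to\infty$, the right side diverges. Otherwise a subsequence
tends to a corner, say $y_1=1$, with $\eta_1$ bounded. The right side then
approaches $4\alpha S^{-1/2}\cosh\eta_1-C_0+2b\gamma^2S\,{\rm sech}^2\eta_1$,
which exceeds $2$ for all $\eta_1$ if $b$ is large. Hence $\dot L\ge k^2$
for $h\le2h_0$, with $h_0>0$ independent of $k$. Since $L-\ln h=O(k^2)$,
every positive solution ends up in $h>h_0$.

For $h\ge h_0/2$ the surface $S=\mu/g_0$ attracts exponentially, while the
unperturbed motion on it is periodic. It is therefore normally hyperbolic
and persists, with any finite smoothness, at a distance $O(k^2)$ \cite{Fe}.
We may thus average (\ref{lnh}) over the level curves of $h$. The term
${\cal O}$ drops out. The flow $\dot y_1=y_1(y_2-y_3)$ is Hamiltonian with
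energy $\pm h$, so its period ${\cal T}$ has the moments
\[
\int_0^{1/27}h^n{\cal T}\,dh=\int h^n\,dy_1dy_2=\frac{n!^3}{(3n+2)!}.
\]
Termwise integration and Gauss's sum give
$\int_0^1(1-m)^nF_1\,dm=n!^2/[\Gamma(n+\frac43)\Gamma(n+\frac53)]$. By the
triplication formula $2\pi\sqrt3F_1$ has the same moments as ${\cal T}$, so
the two are equal. This gives $\omega$. Since $(mF_2)'=F_1$, the orbit
encloses the area $2\pi\sqrt3\,mF_2/27$. The divergence theorem for the
vector field $y_j-\frac13$ shows that $\oint(e-9h)\,dt$ is six times this
area. With $1-3e=m-3(e-9h)$ we obtain the time averages
\[
\overline{e-9h}=\frac{2m}{3(G+2)},\qquad \overline{1-3e}=\frac{mG}{G+2}.
\]
Inserting them and $S=3a^2$ into (\ref{lnh}) yields (\ref{landau}) and
(\ref{M}).

To count the zeros of $M$ we use a Riccati equation, a standard device for
perturbed Hamiltonian systems such as this triangle \cite{CLW}. The
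hypergeometric equation integrates to $(1-m)F_1'=\frac29F_2$. In terms of
$v=(1-m)^{-1/2}\ge1$ this gives
\be
\tfrac32(v^3-v)\,G_v=2v^2-G-G^2 .\label{ric}
\ee
We have $G\ge1$ because $F_1\ge F_2$. At $v=1$ one finds $G=1$,
$G_v=\frac23$, and $G_{vv}=-\frac{26}{81}$. Suppose that $G_{vv}$ has a
first zero $v_0$. Up to $v_0$ concavity gives $G\le(2v+1)/3$. Hence
$G+G^2\le v^2+1$, and (\ref{ric}) implies $vG_v\ge\frac23$. Differentiating
(\ref{ric}) twice, we find at $v_0$
\[
\tfrac32(v^3-v)\,G_{vvv}=4-2G_v^2-9vG_v<0 .
\]
This is impossible at a point where $G_{vv}$ rises to zero. So $G_{vv}<0$
everywhere, and (\ref{ric}) also shows that $G_v\to0$ as $v\to\infty$. As a
function of $v$, $M$ is therefore strictly convex if $\delta>3\nu_2a^2$ and
strictly increasing otherwise, and it tends to $+\infty$. It has at most two
zeros counting multiplicity, and exactly one if $M(0)<0$.

Now take the return map on the line $y_2=y_3$, with a signed coordinate $s$
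such that $s^2=m$. Its displacement divided by $k^2s$ converges in $C^4$ to
$-M(s^2)$ times a positive function. By Rolle's theorem this quotient has at
most four zeros for small $k$. Each periodic orbit accounts for two of them,
which proves the bound. Simple zeros persist, and double zeros unfold as
saddle-nodes because $\partial_\alpha M>0$. Convergence of all positive
solutions follows from the Poincar\'e-Bendixson theorem. Among complex
perturbations two are translations. The third, $\varphi=\sum\arg A_j$,
decays according to
$\dot\varphi=-k^2\varphi\sum_{cyc}[\alpha A_2A_3/A_1+2l_5x_2x_3+o(1)]$.
This proves (ii).

The condition $M(0)=0$ is (\ref{hopf}), and on this curve
$M'(0)=[\delta-3(\nu_2+\nu_3)a^2]/6$. For $\nu_2+\nu_3>0$ this has a simple
zero, at which $\alpha=\alpha_*$. The zero lies on the rising part of
(\ref{hopf}), where the hexagons lose stability, exactly when $\nu_2<0$. If
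$-\nu_3/3<\nu_2<0$, the curve (\ref{hopf}) has the maximum $\alpha_n$. Since
$vG_v\ge\frac23$, $G$ is unbounded, and there is an $m_1>0$ with
$\nu_3+3\nu_2G(m_1)=0$. For any $\alpha$ and large $a$ we then have
$M(0)>0>M(m_1)$, so $M$ has two zeros. This proves (iii), and it shows that
the bound of two orbits is attained.

With the normalization $|{\cal H}|^2=m$, expansion of (\ref{landau}) at the
Hopf point gives the nonlinear coefficients of the CGL (\ref{cgl}),
\be
c_r=\frac{k^2a^2}{3}\,[\delta-3(\nu_2+\nu_3)a^2],\qquad
|c_i|=\frac{4\sqrt3}{9}|\gamma|a^2,\qquad
g_r\big|_{c_r=0}=\frac{13}{54}k^2\nu_3a^4>0 .\label{c}
\ee
For $\nu_2=\nu_3=0$ the ratio $c_r/|c_i|=\sqrt3k^2\delta/4|\gamma|$ agrees
with the corresponding limit of \cite{EcRi}. The large value of $|c_i/c_r|$,
to which the collapse of the bursts is attributed in \cite{MRP}, is here a
consequence of the nearly conserved quantity $h$. Stronger NB effects reverse
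the sign of $c_r$ only indirectly. They delay the Hopf bifurcation until the
Boussinesq quintic terms take over.

We turn to the coefficients in (i), beginning with a long-wave expansion of
the kind used in \cite{CP,Pi,Cox}. Horizontal lengths are measured in units
of $1/k$. Horizontal vectors are written as complex numbers, so that
$\ez\times$ is multiplication by $i$. To leading order $\theta=f({\bm r},t)$,
${\bm u}=k\Phi'\nabla f$, and $w=-k^2W\nabla^2f$, where $W=\re\Phi$. The
profile obeys $\Phi''''-i\tau\Phi''=R_0$ with $\Phi=\Phi'=0$ at the plates,
and the heat equation requires $\av W=1$. With $k_n=2\pi n$ and
$C_n=\cos k_n(z+\frac12)$,
\be
\Phi=\sum_{n\ge1}W_n\Big(1-\frac{i\tau}{k_n^2}\Big)(1-C_n),\qquad
W_n=\frac{2R_0}{k_n^4+\tau^2},\qquad\sum_nW_n=1 .\label{Phi}
\ee
Equivalently, $W$ minimizes $\|W''\|^2+\tau^2\|W-1\|^2$ among clamped
profiles with mean $1$, and the minimum is $R_0$. For $\tau=0$ the minimizer
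is $W_*=\frac{15}8(1-4z^2)^2$, with $\av{W_*^2}=\frac{10}7$. Using it as a
trial function gives
\be
R_0\le720+\tfrac37\tau^2<1406\qquad(\tau\le40).\label{R0}
\ee

Let $N=|\nabla f|^2$, ${\bm E}=\nabla^2f\,\nabla f$, $T=\int_0^zW$, and
$\Pi=\sum_n(2+W_n)C_n/k_n^2$, so that $\Pi'=T$. The temperature at order
$k^2$ satisfies $\theta_2'=WN+(T-z)\nabla^2f$. The quadratic part of the
velocity at order $k^3$ satisfies
\[
{\bm u}_2''-i\tau{\bm u}_2=\nabla(R_0\Pi N+p_2)
+P^{-1}\big[\tfrac12|\Phi'|^2\nabla N+(i\Phi'\,\im\Phi'-W\Phi''){\bm E}\big].
\]
Its mean $\av{{\bm u}_2}$ is the average of the right side with the weight
$\chi$, where $\chi''-i\tau\chi=1$ and $\chi(\pm\frac12)=0$. The pressure
$p_2({\bm r})$ makes this mean flow solenoidal. It thereby converts a term
$s\nabla N$ with complex $s$ into $\Lambda(s)\,\ez\times\nabla N$, where
$\Lambda(s)=\im(s\av{\bar\chi})/\re\av\chi$. Testing the equation for $\chi$
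with $1-C_n$ gives $\av{\chi C_n}=(1+i\tau\av\chi)/(k_n^2+i\tau)$, and so
$R_0\av{\chi\Pi}=(1+i\tau\av\chi)\av{W\Phi}$.

At order $k^4$ the averaged heat equation contains the nonlinear terms
$\nabla\cdot(\av{W\Phi}N\nabla f)-\av{{\bm u}_2}\cdot\nabla f
-\beta k^{-2}\nabla^2f^2$. We measure $f$ in units of
$(\kappa/\av{W^2})^{1/2}$ and use the time $\kappa k^4t$. With
$\hat\mu=k^2\mu$ and $\hat\alpha=k^3\alpha$ we get
\begin{eqnarray}
\partial_tf&=&-(1+\nabla^2)^2f-\hat\mu\nabla^2f-\tfrac12\hat\alpha\nabla^2f^2
+\nabla\cdot[(1+i\Gamma)N\nabla f]-{\bm V}\cdot\nabla f,\label{plan}\\
\av{W^2}\,\Gamma&=&\im\av{W\Phi}
+\Lambda\Big((1+i\tau\av\chi)\av{W\Phi}+\frac{\av{\chi|\Phi'|^2}}{2P}\Big).
\label{Gam}
\end{eqnarray}
The solenoidal field ${\bm V}$ is driven by ${\bm E}$ and is proportional to
$1/P$. For $\tau=0$ one has $\av{\chi WW''}=\frac{15}7$, so ${\bm V}$ is
$-3/(2P)$ times the solenoidal part of ${\bm E}$. If $\nabla^2f=-f$, then
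${\bm E}=-\frac12\nabla f^2$ and ${\bm V}\propto\ez\times\nabla f^2$ for
every $\tau$. In that case ${\bm V}\cdot\nabla f=0$, so ${\bm V}$ first
contributes at fifth order.

In \underline{case I} all profiles are polynomials at each order in $\tau$.
To first order
$\av{W\Phi}=\frac{10}7-\frac{8i\tau}{231}$,
$\av\chi=-\frac1{12}+\frac{i\tau}{120}$, and
$\Lambda(\av{\chi|\Phi'|^2})=-\frac\tau{462}$. Hence
\[
\Gamma=-\frac{42+1/P}{1320}\,\tau+O(\tau^3)\ne0 .
\]

In \underline{case II} it suffices by continuity to estimate $\Gamma$ at
$1/P=0$. From (\ref{Phi}), $W_n\le W_1$, and $\sum_{n\ge2}n^{-4}<\frac1{12}$,
\be
-\frac{\im\av{W\Phi}}{\av{W^2}}
=\tau\,\frac{\sum W_n(2+W_n)k_n^{-2}}{\sum W_n(2+W_n)}
\ge\frac{\tau W_1}{k_1^2}\ge\frac{12\,\tau/k_1^2}{13+\tau^2/k_1^4}
>\frac\tau{47}.\label{Gb}
\ee
The second term of (\ref{Gam}) has the sign of $\im(Y\av{W\Phi})$, where
$Y=-1/\av\chi-i\tau$. With $\psi=\chi/\av\chi$ one has
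$Y=\|\psi'\|^2+i\tau(\|\psi\|^2-1)$. The parabola $\psi_0=\frac32(1-4z^2)$
minimizes $\|\psi'\|$ at unit mean, so $\|\psi'\|^2\ge12$. Testing the
equation for $\psi$ with $\bar\psi-\psi_0$ gives
$\|\psi\|^2=\re\av{\psi\psi_0}$, and hence
$1\le\|\psi\|^2\le\|\psi_0\|^2=\frac65$. Thus $0\le\tan\arg Y\le\tau/60$. By
(\ref{Gb}) both terms of (\ref{Gam}) are negative, so (\ref{Gb}) is a lower
bound for $|\Gamma|$. In particular $\Gamma\ne0$, and $|\Gamma|>\frac12$ for
$22\le\tau\le40$.

Next we expand (\ref{plan}) on the lattice. With $\zeta=e^{i\pi/3}$ the
wavevectors $1,\zeta,\dots,\zeta^5$ carry the amplitudes
$A_1,\bar A_3,A_2,\bar A_1,A_3,\bar A_2$. Through the local cubic term, three
modes $p,q,s$ drive the mode $K=p+q+s$ with the coefficient
\[
\re[(1+i\Gamma)(\bar pqs+p\bar qs+pq\bar s)\bar K].
\]
It is multiplied by $2$ if the three modes are distinct and by $\frac13$ if
they all coincide. For $K=1$ this gives the self-coupling $3$ and the
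cross-couplings $3\pm\sqrt3\Gamma$. Thus $g_0=3$ and $\gamma=\sqrt3\Gamma$,
and the degeneracy holds for all $P$ and $\tau$.

The cubic forcing vanishes for $K=0$ and $|K|=2$. The other harmonics $f_K$
equal their forcing divided by $(|K|^2-1)^2$. The harmonic $K=1+p+q$ acts back
on $A_1$ together with the modes $-p$ and $-q$. For $\tau=0$ the mean flow
adds
\[
\frac{3}{4P}(|K|^2-1)\sum\im(\bar Kp)\tan(\tfrac12\arg q)
\]
to this coupling, summed over the distinct orderings of $p$ and $q$. With
$j=9/(4P)$ the contributions are
\[
\begin{array}{c|c|c}
(p,q)&f_K&\mbox{coupling to }A_1\\ \hline
(1,1)&\frac3{64}A_1^3&9\\
(1,\zeta)&\frac1{72}(9-\gamma)A_1^2\bar A_3&9-3\gamma-j\\
(\zeta,\zeta)&\frac1{72}(9+\gamma)A_1\bar A_3^2&\frac12(9-7\gamma)+j\\
(1,\zeta^2)&-\frac38[(1+\gamma)A_1^2A_2+(1-\gamma)\bar A_2\bar A_3^2]
&-3-\gamma-j\\
(\zeta^2,\zeta^2)&-\frac38[(1-\gamma)A_1A_2^2+(1+\gamma)\bar A_1\bar A_3^2]
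&-\frac12(3+5\gamma)+j
\end{array}
\]
together with the mirror images ($2\leftrightarrow3$, $\gamma\to-\gamma$) of
the last four rows. Summation gives
\[
l_1=\frac{27}{64},\quad l_2=\frac94+\frac{5\gamma^2}{12}+\frac j4,\quad
l_3=\frac98-\frac{71\gamma^2}{72}-\frac j4,\quad l_4=0,\quad
l_5=\frac{27+9\gamma^2}8 ,
\]
and hence (\ref{nu}). The only approximation within (\ref{plan}) was to use
${\bm V}$ at $\tau=0$. Its error vanishes in the two stated limits.

The coefficient $\delta$ lies one order in $k^2$ beyond (\ref{plan}). It is
continuous in $\tau$ and $1/P$, so we need it only for $\tau=0$ and for
$1/P=0$. In both limits the linear operator $-{\cal L}$ is symmetric and the
advection ${\cal N}$ conserves the associated energy; for $1/P=0$ the velocity
is eliminated first. As in \cite{SLB}, the cubic terms then drain energy from
the critical modes $X_1$ at the rate $({\cal N},{\cal L}^{-1}{\cal N})$, with
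${\cal N}={\cal N}(X_1,X_1)$. For these modes $N_K=-C(f^2)_K$, where
$C=\frac12|K|^2-1$. The rate therefore has the form $\sum_K|(f^2)_K|^2q(C)$.
Summing over $|K|=0,1,\sqrt3,2$ and comparing with (\ref{amp}) gives
\be
\frac{k^2\delta}{g_0}=\frac{4q(\frac12)+4q(-\frac12)-2q(1)}{4q(-1)+2q(1)}.
\label{dq}
\ee

Per unit $(f^2)_K$, the thermal advection is
$-Ck^2[W'+O(k^2)]+k^4W(z-T)+O(k^6)$. For $\tau=0$ the horizontal inertia is
the gradient of $\frac12k^2(WW''-CW'^2)$ and acts like an additional buoyancy.
The leading temperature response is $-k^2CT$. Inserting it into
$q=\max_X[-2({\cal N},X)-(X,{\cal L}X)]$ and maximizing over the velocity
yields
\[
k^{-4}q=q_2C^2+2k^2\big\{C\av{TW(z-T)}-(1+C)C^2\|T\|^2
+R_0(1+C)\|U_2-C(T+U_1)\|_*^2\big\}+O(k^4).
\]
Here $q_2=\av{W^2}+O(k^2)$ does not depend on $C$,
$U_1=(W'^2)'/(2R_0P)$, and $U_2=(WW'')'/(2R_0P)$. For odd $U$ we have set
$\|U\|_*^2=\max_w[2\av{wU}-\|w''\|^2-\tau^2\|w\|^2]$, taken over odd clamped
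$w$. The term $q_2C^2$ cancels in the numerator of (\ref{dq}), and
$\av{TW(z-T)}=\frac1{24}-\frac12\|T\|^2$. Therefore
\be
2\av{W^2}\,\delta=6\|T\|^2-\tfrac16
+4R_0\big[2\|U_2\|_*^2+2(T+U_1,U_2)_*-\|T+U_1\|_*^2\big].\label{del}
\ee

For $\tau=0$ we have $T=T_*$ with $\|T_*\|^2=\frac{131}{924}$, and $\|U\|_*$
is the norm of the second antiderivative of $U$ with its linear part projected
out. For $T$, $PU_1$, and $PU_2$ these antiderivatives have the following
components along the Legendre polynomials of degrees $3,5,7$ in $2z$:
\[
(\tfrac5{396},-\tfrac5{6552},\tfrac1{24024}),\qquad
(\tfrac1{792},-\tfrac{11}{6552},\tfrac5{12012}),\qquad
(\tfrac7{1584},-\tfrac{23}{13104},\tfrac5{16016}).
\]
With the weights $\frac17,\frac1{11},\frac1{15}$ this gives, in
\underline{case I},
\be
\delta\simeq0.216+0.0115\,P^{-1}+0.0079\,P^{-2}>0 .
\ee
In \underline{case II} we have $U_1=U_2=0$ and
$\|T\|_*^2\le\|T\|^2/k_1^4$. By (\ref{R0}),
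$\|(W-W_*)''\|^2=\|W''\|^2-720\le\frac37\tau^2$. Wirtinger's inequality then
gives $\|T-T_*\|<0.106$, so $\|T\|>0.27$. The right side of (\ref{del})
exceeds $2.39\|T\|^2-\frac16$, which is positive.

It remains to establish the validity of (\ref{amp}). This needs care, because
the spectral gap of (\ref{ns}) closes like $k^4$. We first check that no
shorter wave interferes at $R=R_0$, $B=0$. For the two symmetric problems,
stability at the wavenumber $\xi>0$ means that for all clamped $w\ne0$
\[
R_0\xi^2\av{w(\xi^2-\partial_z^2)_{\rm N}^{-1}w}<
\|w''\|^2+2\xi^2\|w'\|^2+\xi^4\|w\|^2
+\tau^2\av{w'(\xi^2-\partial_z^2)_{\rm D}^{-1}w'},
\]
where N and D denote Neumann and Dirichlet conditions. For odd $w$ this
follows from $R_0<k_1^4$. For even $w=\av w+\sqrt2\sum w_nC_n$ the minimum
property of $R_0$ shows that the right side exceeds the left by at least
$\xi^2\sum w_n^2[2k_n^2-(R_0+\tau^2)/k_n^2]$. This is positive, since
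$R_0+\tau^2<3006<2k_1^4$. The factor $\xi^2$ also proves $\kappa>0$.

In case I the stability persists for small $\tau$. In case II suppose that
$\re\sigma\ge0$, and eliminate the velocity. The resolvent of the
Stokes-Coriolis operator at $\sigma/P$ differs from that at $0$ by
$O(|\sigma|/P)$, uniformly in $\xi$. Testing the heat equation with
$\bar\theta$ gives $\sigma+\ell=O(|\sigma|/P)$ with real $\ell>0$, which is
impossible for large $P$. Modes with $\xi\ge\xi_0$, for any fixed $\xi_0>0$,
thus decay at a uniform rate, also for $R$ near $R_0$ and small $B$.

Fix a small $\xi_0$. For a lattice mode with wavevector $kK$ let
$[K]=\max(1,|K|)$ and $\rho=\min(k[K],\xi_0)$, and use the unknowns
$(\theta_K,{\bm u}_K/\rho)$. For $\rho<\xi_0$ the linear operator at
$\hat\mu=\hat\alpha=0$ is an $O(\rho^2)$ perturbation of a triangular one, in
which $\partial_t\theta=\partial_z^2\theta$ drives a damped flow. That
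operator has a simple zero eigenvalue with left eigenvector $\av\theta$, and
otherwise a gap. So there is one slow eigenvector $e_K$, and the projection on
it is $\av\theta+O(\rho^2)$. By (\ref{sig}) its eigenvalue is
\[
\sigma_K=-\kappa k^4\big\{(|K|^2-1)^2+O(k^2[K]^6)\big\}.
\]
It vanishes for $|K|=1$ and otherwise lies below $-c_0\rho^4$, with $c_0>0$.
We write $(\theta_K,{\bm u}_K/\rho)=f_Ke_K+\rho^2Z_K$, with $Z_K$ in the fast
spectral subspace and $f_K=0$ if $\rho=\xi_0$.

In these variables $\theta-f$, $\partial_z\theta$, and $w$ are $O(\rho^2)$,
and ${\bm u}=O(\rho)$. Moreover $\av{\bm u}=O(\rho^3)$, because the velocity
of $e_K$ is odd in $z$. The advection terms in the equations for $\theta$ and
${\bm u}/\rho$ are therefore $O(\rho^2)$. Their slow projection is $O(\rho^4)$,
since
\[
\av{{\bm v}\cdot\nabla_3\theta}
=k\nabla\cdot[\av{\bm u}f+\av{{\bm u}(\theta-f)}].
\]
The parameters $\hat\mu$ and $\hat\alpha$ enter the equation for
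${\bm u}/\rho$ with a factor $k^2\le\rho^2$ and obey the same bounds. Thus
\be
\partial_tf_K=\sigma_Kf_K+\rho^4{\cal N}^s_K,\qquad
\partial_tZ_K=-{\cal L}_KZ_K+{\cal N}^f_K,\label{split}
\ee
where ${\cal N}^{s,f}$ are smooth and at least quadratic in
$(f,Z,\hat\mu,\hat\alpha)$.

This counting treats the three values of $\rho$ in an interaction
$K=K_1+K_2$ as equal. With $n=\min([K_1],[K_2])$ one has $[K_i]\le2n[K]$, so
at most a factor $(2n)^4$ is lost. That factor is absorbed by the norm
$\sum_K[K]^4(|f_K|+\|Z_K\|_{H^1})$, because $n[K]\le2[K_1][K_2]$. Here the
$H^1$-norm includes $w$ and the horizontal derivatives. Since $H^1\subset
L^\infty$ in $z$, the maps ${\cal N}^{s,f}$ are bounded uniformly in $k$ from
this space into its $L^2$-analog.

The center-manifold construction of \cite{VI} requires a smooth nonlinearity
and a bound on the solution operator of the damped modes, acting on functions
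of slow exponential growth in time. The size of the manifold and the bounds on
its derivatives depend only on these data. In (\ref{split}) the fast
semigroups map $L^2$ to $H^1$ with norm $O(t^{-1/2}e^{-c_0t})$. For the damped
slow modes
\[
\int_0^\infty\sup_{k\le\rho\le\xi_0}\rho^4e^{-c_0\rho^4t/2}\,dt=O(|\ln k|),
\]
where the other half of the damping accommodates the exponential weight. If
all unknowns, including $\hat\mu$ and $\hat\alpha$, are measured in units of
$1/|\ln k|$, the construction is thus uniform in $k$. We obtain an attracting,
equivariant center manifold with a radius of order $1/|\ln k|$. Each
derivative of the reduced vector field is bounded by a power of $|\ln k|$.

The scaling (\ref{scal}) lies well inside this neighborhood. It gives the
amplitudes, $\hat\mu$, and $\hat\alpha$ the weights $1$, $2$, and $3$ in $k$.
By the mid-plane reflection, combined with $\beta\to-\beta$, only odd total
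weights occur. The Taylor remainder beyond weight five is therefore $O(k^7)$
times a power of $|\ln k|$. The coefficients up to weight five are determined
by finitely many boundary-value problems in $z$. These are analytic in $k^2$
and reduce at $k=0$ to those solved above. The coefficient of $\hat\mu A^3$
vanishes in this limit, because (\ref{plan}) has no quadratic term for
$\hat\alpha=0$. Dividing by $k^3$ gives (\ref{amp}) and completes the proof of
(i).

In conclusion, we have shown analytically that rotating NB convection passes
from supercritical to subcritical whirling and then to a detached whirling
branch, with reentrant steady hexagons along the way. For poorly conducting
plates the type of the bifurcation diagram is decided by the single ratio
$\nu_2/\nu_3$. Both inertia and rotation lower this ratio. For spatially
uniform oscillations, (\ref{landau}) replaces the fitted quintic model by an
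equation that is asymptotically exact at finite oscillation amplitude.

Our results do not cover the parameters of \cite{MRP}, where the plates are
perfect conductors and the rotation is faster, and we have not estimated how
small $k$ must be. We have also not addressed perturbations that break the
lattice periodicity, and so we prove nothing about defect chaos or bursts in
large systems. Adding slow spatial modulations and lattice deformations to
(\ref{landau}) would be a natural way to study them without truncating in the
oscillation amplitude.

\end{document}
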